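\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\VMO}{VMO}

\begin{document}

\title{Compactness of Hankel operators\\ by interpolation from $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hagger and Virtanen characterized the bounded symbols $f$ for which the Hankel operator $H_f$ is compact on a Fock space $F^p_\alpha$ or on a Bergman space $A^p_\alpha$ of a bounded symmetric domain. They deduced that compactness depends on neither $p$ nor $\alpha$, and that on Fock spaces it passes from $H_f$ to $H_{\bar f}$, which for $p=2$ is the theorem of Berger and Coburn. We give a short proof of these results in the same generality, without limit operators or band-dominated operators. Necessity comes from Montel's theorem. Sufficiency is the triangle inequality in $L^1$ followed by the Riesz--Thorin theorem.
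\end{abstract}

\section{Introduction}

Let $X^p_\alpha$ be a standard weighted Fock space on $\Omega=\C^n$ or a standard weighted Bergman space on a bounded symmetric domain $\Omega$. Write $L^p_\alpha$ for the Lebesgue space containing it and $P_\alpha$ for the Bergman projection; the definitions are recalled in Section~\ref{sec:prelim}. We are concerned with the compactness of the Hankel operator
\[
H_f\colon X^p_\alpha\to L^p_\alpha,\qquad H_fg=(I-P_\alpha)(fg),
\]
for a symbol $f\in L^\infty(\Omega)$.

Berger and Coburn \cite{BC} discovered by $C^*$-algebraic methods that on $F^2_\alpha$ the compactness of $H_f$ forces that of $H_{\bar f}$. Stroethoff \cite{St} found a more elementary proof. It rests on the criterion that $H_f$ is compact precisely when $(I-P_\alpha)(f\circ\phi_z)\to0$ in $L^2_\alpha$ as $z\to\partial\Omega$, where $\phi_z$ is an automorphism of $\Omega$ moving $z$ to the origin. Stroethoff and Zheng \cite{SZ} proved this criterion for the Bergman spaces $A^2$ of the ball and the polydisk. Both papers obtain sufficiency from Schur-type estimates of an integral kernel in $L^2$.

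Hagger and Virtanen \cite{HV} extended the criterion to $p\neq2$ and to bounded symmetric domains. They showed that $H_f$ is compact exactly when the boundary limits of $f\circ\phi_z$ exist and are bounded analytic functions, so that the Berger--Coburn theorem is explained by Liouville's theorem. Their proof draws on the existence of limit operators and on norm localization for band-dominated operators \cite{BI,H2}. A further proof for Fock spaces, which covers more general weights, is due to Hu and Virtanen \cite{HuV}. It measures the local distance to analytic functions, following Luecking \cite{Lu}, and uses a decomposition of the symbol and $\bar\partial$-estimates. These four proofs of the Berger--Coburn theorem are surveyed in \cite{HuV2}.

The purpose of this note is to give a simpler proof of the main results of \cite{HV}. We use the following sequential form of their condition, in which neither $p$ nor $\alpha$ occurs:
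\begin{itemize}
\item[$(*)$] \emph{Every sequence $z_j\to\partial\Omega$ has a subsequence along which $f\circ\phi_{z_j}$ converges almost everywhere to a bounded analytic function.}
\end{itemize}
That compactness implies $(*)$ follows in a few lines from Montel's theorem. The converse is where the earlier proofs do their work, and our point is that it should be proved at the exponent $1$. There an integral operator is small as soon as each of its columns is small. For a suitable choice of projection, the norm of the column at $z$ is at most a constant times the $L^1$ distance from $f\circ\phi_z$ to the bounded analytic functions. The Riesz--Thorin theorem then carries the estimate to $L^p_\alpha$. This is Proposition~\ref{prop:main}, and it treats both families of spaces and all $p$ at once. Besides textbook analysis and the basic geometry of $\Omega$, it uses only the boundedness of the Bergman projections, through the same theorem that is needed to define $H_f$. On Fock spaces even the interpolation can be dropped (Remark~\ref{rem:fock}).

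The individual tools are classical. Representing $H_f$ by its values on reproducing kernels and cutting off near the boundary is the strategy of \cite{St,SZ}. Raising the weight to obtain a projection that is bounded on $L^1$ is a device familiar from \cite{FR}. Interpolation of compactness goes back to Krasnosel'ski\u{\i} \cite{Kr}, and Fulsche \cite{Fu} has shown that compactness is independent of $p\in[1,\infty]$ for an algebra of operators on Fock spaces that contains the Toeplitz operators with bounded symbols. What we contribute is the way these tools are combined. The statements in Section~\ref{sec:main} are those of \cite{HV}, with $(*)$ added.

\section{Preliminaries}\label{sec:prelim}

Let $v$ be Lebesgue measure on $\C^n$. In the \emph{Fock case} we have $\Omega=\C^n$ with the Euclidean metric $d_\Omega$, $\alpha>0$, and
\[
\mathrm{d}\mu_\alpha=(\alpha/\pi)^n\e^{-\alpha\abs{z}^2}\dd v,\qquad
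\phi_z(w)=z-w,\qquad
k_z(w)=\e^{\alpha\langle w,z\rangle-\alpha\abs{z}^2/2}.
\]
For $1\le p<\infty$ put $m_p=\mu_{p\alpha/2}$ and $g_{z,p}=k_z$. Every $p\in(1,\infty)$ is called \emph{admissible}, and $\partial\Omega$ stands for the point at infinity.

In the \emph{Bergman case}, $\Omega$ is an irreducible bounded symmetric domain in its Harish-Chandra realization, $d_\Omega$ is the Bergman metric and $\alpha>-1$. Let $h$ be the Jordan triple determinant, $\kappa$ the genus, and $\tau=(r-1)a/2$, where $r$ is the rank and $a$ the characteristic multiplicity. (For the unit ball, $h(z,w)=1-\langle z,w\rangle$, $\kappa=n+1$ and $\tau=0$.) Let $\phi_z$ be the geodesic symmetry that swaps $0$ and $z$, and
\[
\mathrm{d}\mu_\alpha=c_\alpha h(z,z)^\alpha\dd v,\qquad
k_z(w)=\frac{h(z,z)^{(\alpha+\kappa)/2}}{h(w,z)^{\alpha+\kappa}},
\]
where $c_\alpha$ makes $\mu_\alpha$ a probability measure. For $1\le p<\infty$ put $m_p=\mu_\alpha$ and $g_{z,p}=k_z^{2/p}$. As in \cite{HV}, we work with the exponents satisfying
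\begin{equation}\label{eq:adm}
1+\frac{\tau}{\alpha+1}<p<1+\frac{\alpha+1}{\tau},
\end{equation}
and we call these \emph{admissible}. The upper bound is $\infty$ if $\tau=0$.

In both cases $L^p_\alpha=L^p(\Omega,m_p)$, with norm $\norm{\cdot}_p$, and $X^p_\alpha$ is its closed subspace of analytic functions, also written $F^p_\alpha$ or $A^p_\alpha$. Each $m_p$ is a probability measure with the same null sets as $v$, and bounded subsets of $X^p_\alpha$ are uniformly bounded on compact sets. We write $H^\infty$ for the bounded analytic functions on $\Omega$, $M_f$ for multiplication by $f$, $B(z,\rho)$ for the open $d_\Omega$-balls, and
\[
\tilde f(z)=\int_\Omega f\circ\phi_z\dd\mu_\alpha
\]
for the Berezin transform. We need three standard facts. See \cite{JPR,Zh} for the Fock case, and \cite{FK} and \cite[Section~2]{H2} for the Bergman case.

\begin{itemize}
\item[(F1)] The map $\phi_z$ is a biholomorphic involution and a $d_\Omega$-isometry, and it depends continuously on $z$. Balls are relatively compact, and $z\to\partial\Omega$ if and only if $d_\Omega(0,z)\to\infty$. In the Bergman case $h$ is continuous and zero-free on $\Omega\times\overline\Omega$ and on $\overline\Omega\times\Omega$, and the real Jacobian of $\phi_z$ at $w$ is $h(z,z)^\kappa\abs{h(w,z)}^{-2\kappa}$.

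\item[(F2)] For $1\le p<\infty$, a change of variables shows that
\[
C_zF=(F\circ\phi_z)\,g_{z,p}
\]
defines an isometric involution of $L^p_\alpha$. It preserves $X^p_\alpha$ and satisfies $C_zM_fC_z=M_{f\circ\phi_z}$. The map $z\mapsto C_zF$ is norm continuous, as one sees first for continuous $F$ of compact support and then by density.

\item[(F3)] Define $P_\beta F(z)$ to be
\[
\int_{\C^n}F(w)\e^{\beta\langle z,w\rangle}\dd\mu_\beta(w)
\qquad\text{or}\qquad
\int_\Omega F(w)h(z,w)^{-\beta-\kappa}\dd\mu_\beta(w),
\]
respectively. In the Fock case, $P_\alpha$ is a bounded projection of $L^p_\alpha$ onto $F^p_\alpha$ for $1<p<\infty$. In the Bergman case, $P_\beta$ is a bounded projection of $L^p_\alpha$ onto $A^p_\alpha$ if $1<p<\infty$ and $p(\beta+1)>\alpha+1+\tau>p\tau$ (see \cite[Proposition~1]{H1} or \cite[Section~2]{H2}). These inequalities hold whenever $p$ is admissible and $\beta\ge\alpha$.
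\end{itemize}

From now on $p$ is admissible, $f\in L^\infty(\Omega)$, and $Q=I-P_\alpha$ acts on $L^p_\alpha$.

\begin{remark}
In the Fock case \cite{HV} uses the translation $w\mapsto w-z$, whereas our $\phi_z$ is an involution. Let $UF(w)=F(-w)$; this is an isometry that commutes with $P_\alpha$. The objects called $f\circ\phi_z$ and $C_z$ in \cite{HV} are our $U(f\circ\phi_{-z})$ and $UC_{-z}$. Thus the statements below turn into those of \cite{HV} on replacing $z$ by $-z$ and applying $U$.
\end{remark}

The first two lemmas give the necessity of $(*)$.

\begin{lemma}\label{lem:shift}
Let $g\in X^p_\alpha$. Then $C_zg\to0$ weakly as $z\to\partial\Omega$, and
\begin{equation}\label{eq:shift}
\norm{Q}^{-1}\norm{H_{f\circ\phi_z}g}_p\le\norm{H_fC_zg}_p\le\norm{Q}\,\norm{H_{f\circ\phi_z}g}_p\qquad(z\in\Omega).
\end{equation}
\end{lemma}

\begin{proof}
If $F\in L^p_\alpha$ vanishes outside $B(0,\rho)$, then $C_zF$ vanishes outside $B(z,\rho)$, and this ball eventually misses any given compact set. Compactly supported functions are dense in $L^p_\alpha$ and in its dual, so the first claim follows. For the second, note that
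\[
\dist(F,X^p_\alpha)\le\norm{QF}_p\le\norm{Q}\dist(F,X^p_\alpha)\qquad(F\in L^p_\alpha).
\]
The functions $fC_zg$ and $(f\circ\phi_z)g=C_z(fC_zg)$ are equally far from $X^p_\alpha$ by (F2), which gives \eqref{eq:shift}.
\end{proof}

\begin{lemma}\label{lem:montel}
If $\norm{Q(f\circ\phi_z)}_p\to0$ as $z\to\partial\Omega$, then $f$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Let $z_j\to\partial\Omega$. The functions $u_j=P_\alpha(f\circ\phi_{z_j})$ are bounded in $X^p_\alpha$, so by Montel's theorem a subsequence converges pointwise to an analytic function $u$. Since $\norm{f\circ\phi_{z_j}-u_j}_p\to0$, we get $f\circ\phi_{z_j}\to u$ almost everywhere along a further subsequence. In particular $\abs{u}\le\norm{f}_\infty$.
\end{proof}

The next proposition is the converse.

\begin{proposition}\label{prop:main}
If $f$ satisfies $(*)$, then $H_f\colon X^p_\alpha\to L^p_\alpha$ is compact.
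\end{proposition}

\begin{proof}
By $(*)$ and dominated convergence,
\[
\eta(\rho):=\sup_{w\notin B(0,\rho)}\ \inf_{u\in H^\infty}\norm{f\circ\phi_w-u}_1\to0\qquad(\rho\to\infty).
\]
Let $R=P_\alpha$ in the Fock case and $R=P_\beta$ with $\beta=2\alpha+\kappa>\alpha$ in the Bergman case. By (F3), $R$ is a bounded projection of $L^s_\alpha$ onto $X^s_\alpha$ for every admissible $s$. Put $e_w=g_{w,1}$, which is $k_w$ or $k_w^2$, respectively. The choice of $R$ is made so that its defining formula reads
\begin{equation}\label{eq:R}
RF=c\int_\Omega F(w)\,e_w\dd m_1(w),
\end{equation}
with $c=2^n$ or $c=c_\beta/c_\alpha$. By (F2), $w\mapsto e_w$ is continuous into $L^1_\alpha$ and $\norm{e_w}_1=1$. Hence \eqref{eq:R} is a Bochner integral for $F\in L^1_\alpha$, and $R$ has norm at most $c$ on $L^1_\alpha$. We shall estimate
\[
E=(I-R)M_fR.
\]
Since $QR=0$ on $L^p_\alpha$, we have $H_fg=QEg$ for all $g\in X^p_\alpha$.

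\emph{The estimate in $L^1$.} For $u\in H^\infty$, the function $(u\circ\phi_w)e_w$ lies in $X^p_\alpha$ and is therefore annihilated by $I-R$. Using (F2) with exponent $1$, we obtain
\[
\norm{(I-R)(fe_w)}_1\le(1+c)\norm{(f-u\circ\phi_w)e_w}_1=(1+c)\norm{f\circ\phi_w-u}_1.
\]
Let $\chi_\rho$ be the indicator function of $\Omega\setminus B(0,\rho)$. We apply $(I-R)M_f$ under the integral in \eqref{eq:R} and use the triangle inequality:
\[
\norm{E(\chi_\rho F)}_1\le c\int_\Omega\chi_\rho(w)\abs{F(w)}\,\norm{(I-R)(fe_w)}_1\dd m_1(w)\le c(1+c)\,\eta(\rho)\norm{F}_1.
\]

\emph{Interpolation.} The admissible exponents form an open interval, so we can choose an admissible $s>p$. The operators $EM_{\chi_\rho}$ are bounded on $L^s_\alpha$, uniformly in $\rho$. The Riesz--Thorin theorem gives
\begin{equation}\label{eq:RT}
\norm{E(\chi_\rho F)}_p\le C\,\eta(\rho)^\theta\norm{F}_p,\qquad \frac1p=\theta+\frac{1-\theta}{s},
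\end{equation}
where $\theta\in(0,1)$ and $C$ do not depend on $\rho$. (In the Fock case we apply it after multiplying by $\e^{-\alpha\abs{z}^2/2}$. This identifies every $L^t_\alpha$ with $L^t(\C^n,v)$, up to a constant factor in the norm.)

Now let $g_j\to0$ weakly in $X^p_\alpha$, with $\norm{g_j}_p\le1$. Then $g_j\to0$ pointwise and boundedly on $B(0,\rho)$, so $\norm{(1-\chi_\rho)g_j}_p\to0$. By \eqref{eq:RT},
\[
\limsup_{j\to\infty}\norm{H_fg_j}_p=\limsup_{j\to\infty}\norm{QE(\chi_\rho g_j)}_p\le C\norm{Q}\,\eta(\rho)^\theta.
\]
Letting $\rho\to\infty$ shows that $H_fg_j\to0$. As $X^p_\alpha$ is reflexive, $H_f$ is compact.
\end{proof}

The last lemma is needed only to add the classical oscillation conditions to our theorems; compare \cite{BBCZ,PSV}. For a ball $D$ let
\[
\osc(f,D)=\inf_{\lambda\in\C}\frac1{v(D)}\int_D\abs{f-\lambda}^p\dd v.
\]
Taking for $\lambda$ the mean of $f$ over $D$ increases this quantity by a factor of at most $2^p$. So $f$ belongs to the usual space $\VMO^p(\Omega)$ if and only if $\osc(f,B(z,1))\to0$ as $z\to\partial\Omega$. We denote by $(**)$ the condition $(*)$ with the limit required to be \emph{constant}.

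\begin{lemma}\label{lem:vmo}
Each of the following is equivalent to $(**)$:
\begin{itemize}
\item[\rm(a)] $\norm{f\circ\phi_z-\tilde f(z)}_p\to0$ as $z\to\partial\Omega$;
\item[\rm(b)] $f\in\VMO^p(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $f\circ\phi_{z_j}\to\lambda\in\C$ almost everywhere, then $\tilde f(z_j)\to\lambda$ and $\norm{f\circ\phi_{z_j}-\lambda}_p\to0$ by dominated convergence. So $(**)$ implies (a). For the converse, pass to a subsequence along which $\tilde f(z_j)$ converges and $f\circ\phi_{z_j}-\tilde f(z_j)\to0$ almost everywhere.

Fix $y\in\Omega$. By (F1), the ratio of any two values of the Jacobian of $\phi_z$ on $B(y,1)$ is bounded independently of $z$. Hence
\begin{equation}\label{eq:osc}
\osc\bigl(f,B(\phi_z(y),1)\bigr)\asymp\osc\bigl(f\circ\phi_z,B(y,1)\bigr),
\end{equation}
with constants independent of $z$. The case $y=0$ shows that $(**)$ implies (b). Conversely, assume (b) and let $z_j\to\partial\Omega$. Since $d_\Omega(\phi_{z_j}(y),z_j)=d_\Omega(y,0)$, also $\phi_{z_j}(y)\to\partial\Omega$. By \eqref{eq:osc} and the boundedness of $f$, a subsequence of $f\circ\phi_{z_j}$ converges to a constant almost everywhere on $B(y,1)$. Cover $\Omega$ by countably many such balls and take a diagonal subsequence. The constants belonging to overlapping balls agree, and $\Omega$ is connected, so $(**)$ holds.
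\end{proof}

\section{Main results}\label{sec:main}

We begin with the characterization that is common to Fock and Bergman spaces. Here $\beta\Omega$ is the Stone--\v{C}ech compactification of $\Omega$.

\begin{theorem}\label{thm:main}
Let $f\in L^\infty(\Omega)$ and let $p$ be admissible. Then $(*)$ is equivalent to each of the following conditions, in which $z\to\partial\Omega$.
\begin{itemize}
\item[\rm(i)] $H_f\colon X^p_\alpha\to L^p_\alpha$ is compact.
\item[\rm(ii)] $\norm{C_zH_fC_z^{-1}g}_p\to0$ for all $g\in X^p_\alpha$.
\item[\rm(iii)] To each $x\in\beta\Omega\setminus\Omega$ there corresponds $u_x\in H^\infty$ such that $\norm{f\circ\phi_{z_\gamma}-u_x}_p\to0$ whenever a net $(z_\gamma)$ in $\Omega$ converges to $x$.
\item[\rm(iv)] $\norm{(I-P_\alpha)(f\circ\phi_z)}_p\to0$.
\item[\rm(v)] $\norm{H_fg_{z,p}}_p\to0$.
\item[\rm(vi)] $\norm{H_{f\circ\phi_z}g}_p\to0$ for all $g\in X^p_\alpha$.
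\end{itemize}
\end{theorem}

\begin{proof}
Note that $\norm{C_zH_fC_z^{-1}g}_p=\norm{H_fC_zg}_p$. By Lemma~\ref{lem:shift}, (i) implies (ii), and (ii) is equivalent to (vi). For $g=1$ these two conditions become (v) and (iv), which are again equivalent by \eqref{eq:shift}. Next, (iv) implies $(*)$ by Lemma~\ref{lem:montel}, and $(*)$ implies (i) by Proposition~\ref{prop:main}. Only (iii) remains.

Assume $(*)$. The map $\Phi\colon\Omega\to L^p_\alpha$ given by $\Phi(z)=f\circ\phi_z=C_zM_fC_z1$ is continuous by (F2). Every sequence in $\Omega$ has a subsequence that converges in $\Omega$ or tends to $\partial\Omega$, so $(*)$ and dominated convergence show that $\Phi(\Omega)$ is relatively compact. Hence $\Phi$ extends continuously to $\beta\Omega$. A point $x\in\beta\Omega\setminus\Omega$ lies in the closure of $\Omega\setminus B(0,j)$ for every $j$, so we can pick $z_j\notin B(0,j)$ with $\norm{\Phi(z_j)-\Phi(x)}_p<1/j$. By $(*)$, $u_x:=\Phi(x)$ belongs to $H^\infty$, and (iii) follows.

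Finally, assume (iii). Any sequence tending to $\partial\Omega$ has a subnet converging to some $x\in\beta\Omega\setminus\Omega$, and along this subnet $Q(f\circ\phi_z)\to Qu_x=0$. This gives (iv).
\end{proof}

\begin{corollary}
For $f\in L^\infty(\Omega)$, if $H_f\colon X^p_\alpha\to L^p_\alpha$ is compact for one $\alpha$ and one admissible $p$, then it is compact for all such pairs.
\end{corollary}

\begin{proof}
Condition $(*)$ involves neither parameter.
\end{proof}

We now compare $H_f$ with $H_{\bar f}$, starting with the Berger--Coburn theorem for $F^p_\alpha$.

\begin{theorem}\label{thm:fock}
Let $f\in L^\infty(\C^n)$, $\alpha>0$ and $1<p<\infty$. Then $H_f\colon F^p_\alpha\to L^p_\alpha$ is compact if and only if any one of the following holds.
\begin{itemize}
\item[\rm(vii)] $H_{\bar f}\colon F^p_\alpha\to L^p_\alpha$ is compact.
\item[\rm(viii)] $\norm{f\circ\phi_z-\tilde f(z)}_p\to0$ as $\abs{z}\to\infty$.
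\item[\rm(ix)] $f\in\VMO^p(\C^n)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Liouville's theorem, $(*)$ is the same as $(**)$, and $(**)$ is unchanged when $f$ is replaced by $\bar f$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:vmo}.
\end{proof}

\begin{theorem}\label{thm:bergman}
In the Bergman case, let $f\in L^\infty(\Omega)$ and let $p$ satisfy \eqref{eq:adm}. Then these three conditions are equivalent.
\begin{itemize}
\item[\rm(vii)] Both $H_f$ and $H_{\bar f}$ are compact from $A^p_\alpha$ to $L^p_\alpha$.
\item[\rm(viii)] $\norm{f\circ\phi_z-\tilde f(z)}_p\to0$ as $z\to\partial\Omega$.
\item[\rm(ix)] $f\in\VMO^p(\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
An analytic function with analytic conjugate is constant. Passing to subsequences twice, we see that $f$ and $\bar f$ both satisfy $(*)$ if and only if $f$ satisfies $(**)$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:vmo}.
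\end{proof}

\begin{remark}\label{rem:fock}
A reader who wants only the Fock case can replace the interpolation in Proposition~\ref{prop:main} by Jensen's inequality. There $(*)$ means $(**)$, so by dominated convergence the bounded function
\[
\omega(w)=\Bigl(\int_{\C^n}\abs{f\circ\phi_w-\tilde f(w)}^p\dd\mu_{\alpha/2}\Bigr)^{1/p}
\]
vanishes at infinity. For $g\in F^p_\alpha$ put $G=fP_\alpha g-P_\alpha(\tilde fg)$, so that $H_fg=QG$. The formula for $P_\alpha$ gives
\[
\abs{G(z)}\e^{-\frac\alpha2\abs{z}^2}\le2^n\int_{\C^n}\abs{f(z)-\tilde f(w)}\,\abs{g(w)}\e^{-\frac\alpha2\abs{w}^2}\Bigl(\frac{\alpha}{2\pi}\Bigr)^n\e^{-\frac\alpha2\abs{z-w}^2}\dd v(w).
\]
The last two factors form a probability density in $w$. Jensen's inequality and integration in $z$ therefore yield
\[
\norm{H_fg}_p\le2^n\norm{Q}\,\norm{\omega g}_p.
\]
The right-hand side tends to $0$ along every weakly null sequence in $F^p_\alpha$, so $H_f$ is compact. Since $\omega$ is the same for $f$ and $\bar f$, so is $H_{\bar f}$. Together with Lemmas~\ref{lem:shift} and~\ref{lem:montel}, this is a complete proof of the Berger--Coburn theorem for $1<p<\infty$.
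\end{remark}

\begin{thebibliography}{99}

\bibitem{BI} W.~Bauer and J.~Isralowitz, Compactness characterization of operators in the Toeplitz algebra of the Fock space $F^p_\alpha$, \emph{J. Funct. Anal.} 263 (2012), 1323--1355.

\bibitem{BBCZ} D.~B\'ekoll\'e, C.~A.~Berger, L.~A.~Coburn and K.~Zhu, BMO in the Bergman metric on bounded symmetric domains, \emph{J. Funct. Anal.} 93 (1990), 310--350.

\bibitem{BC} C.~A.~Berger and L.~A.~Coburn, Toeplitz operators on the Segal--Bargmann space, \emph{Trans. Amer. Math. Soc.} 301 (1987), 813--829.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, Function spaces and reproducing kernels on bounded symmetric domains, \emph{J. Funct. Anal.} 88 (1990), 64--89.

\bibitem{FR} F.~Forelli and W.~Rudin, Projections on spaces of holomorphic functions in balls, \emph{Indiana Univ. Math. J.} 24 (1974), 593--602.

\bibitem{Fu} R.~Fulsche, A Wiener algebra for Fock space operators, arXiv:2311.11859.

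\bibitem{H1} R.~Hagger, The essential spectrum of Toeplitz operators on the unit ball, \emph{Integral Equations Operator Theory} 89 (2017), 519--556.

\bibitem{H2} R.~Hagger, Limit operators, compactness and essential spectra on bounded symmetric domains, \emph{J. Math. Anal. Appl.} 470 (2019), 470--499; arXiv:1801.08442.

\bibitem{HV} R.~Hagger and J.~A.~Virtanen, Compact Hankel operators with bounded symbols, \emph{J. Operator Theory} 86 (2021), 317--329; arXiv:1906.09901.

\bibitem{HuV} Z.~Hu and J.~A.~Virtanen, IDA and Hankel operators on Fock spaces, \emph{Anal. PDE} 16 (2023), 2041--2077; arXiv:2111.04821.

\bibitem{HuV2} Z.~Hu and J.~A.~Virtanen, On the Berger--Coburn phenomenon, arXiv:2304.09716.

\bibitem{JPR} S.~Janson, J.~Peetre and R.~Rochberg, Hankel forms and the Fock space, \emph{Rev. Mat. Iberoamericana} 3 (1987), 61--138.

\bibitem{Kr} M.~A.~Krasnosel'ski\u{\i}, On a theorem of M.~Riesz, \emph{Soviet Math. Dokl.} 1 (1960), 229--231.

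\bibitem{Lu} D.~H.~Luecking, Characterizations of certain classes of Hankel operators on the Bergman spaces of the unit disk, \emph{J. Funct. Anal.} 110 (1992), 247--271.

\bibitem{PSV} A.~Per\"al\"a, A.~Schuster and J.~A.~Virtanen, Hankel operators on Fock spaces, in \emph{Concrete Operators, Spectral Theory, Operators in Harmonic Analysis and Approximation}, Oper. Theory Adv. Appl. 236, Birkh\"auser, 2014, 377--390.

\bibitem{St} K.~Stroethoff, Hankel and Toeplitz operators on the Fock space, \emph{Michigan Math. J.} 39 (1992), 3--16.

\bibitem{SZ} K.~Stroethoff and D.~Zheng, Toeplitz and Hankel operators on Bergman spaces, \emph{Trans. Amer. Math. Soc.} 329 (1992), 773--794.

\bibitem{Zh} K.~Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics 263, Springer, 2012.

\end{thebibliography}

\end{document}
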